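\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
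\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The exact rate of Krickeberg mixing]{The exact rate of Krickeberg mixing for non-compact skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For H\"older $\R^d$-extensions of two-sided subshifts of finite type, and observables of Sobolev regularity along the fibers, we determine up to multiplicative constants the error in Krickeberg mixing and every remainder of the associated asymptotic expansion. No accessibility or Diophantine assumption is made. For Schwartz observables we obtain a dichotomy, decided by a Diophantine property of the homoclinic holonomies: either the correlations have a complete expansion in powers of $1/n$, or no polynomial rate holds. Accessible systems fall in the first case. In particular, the rate $(\log n)^{10}/n$ of Giulietti, Hammerlindl and Ravotti improves to the optimal $1/n$.
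\end{abstract}

\maketitle

\section{Introduction}

When a map $F$ preserves a probability measure $\nu$, mixing says that the correlations
\[
\langle r\circ F^n,s\rangle=\int (r\circ F^n)\cdot\overline s\diff\nu
\]
of square integrable functions tend to $\nu(r)\overline{\nu(s)}$. When $\nu$ is infinite, the correlations of a chaotic system typically tend to zero, and they have to be rescaled before a product of integrals appears. Convergence of the rescaled correlations is called \emph{Krickeberg mixing} \cite{Kri}. For abelian extensions of hyperbolic systems it is a form of the local limit theorem \cite{GuHa}. Rates and asymptotic expansions have been obtained in many such situations, under various non-integrability or Diophantine hypotheses; see \cite{Bre,CaFe,CLM,DNP,FeLi,FePe,GLW}.

This paper concerns skew products $F(x,t)=(\sigma x,t+f(x))$ over a two-sided subshift of finite type, with $t\in\R^d$. For $d=1$ and accessible $F$, Giulietti, Hammerlindl and Ravotti \cite{GHR2}, building on \cite{GHR1}, proved Krickeberg mixing for Schwartz observables with error $O((\log n)^{10}/n)$. Over one-sided shifts they obtained a complete expansion. We ask what the true size of the error is, for an arbitrary $f$ and a prescribed regularity of the observables, and we answer with matching upper and lower bounds.

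As in those works, a Fourier transform along the fibers leads to twisted transfer operators. The usual strategy is to show that the non-zero frequencies are negligible. We compute their contribution. At a large frequency $\xi$, a twisted operator can decay slowly only by being close to an operator of rank one after $O(\log|\xi|)$ steps. Near such a frequency, the leading eigenvalue is an almost exact copy of the leading eigenvalue near zero, up to a constant factor. Each of these frequencies therefore adds a Gaussian term to the correlations, and these terms determine the error.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the definitions and the main results. Two elementary lemmas are proved in Section \ref{sec:tech}. In Section \ref{sec:transfer} we describe the twisted transfer operators uniformly in the frequency, and in Section \ref{sec:two} we pass to two-sided observables. The slowly decaying frequencies are analysed in Section \ref{sec:res}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. In Section \ref{sec:ex} we compute the rate for a family of accessible systems.

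\section{Statement of the main results}\label{sec:main}

\subsection{Skew products and their holonomies}

Let $\sigma\colon\Sigma\to\Sigma$ be a mixing two-sided subshift of finite type. For $0<\theta<1$, put $d_\theta(x,y)=\theta^j$, where $j\geq0$ is maximal such that $x_i=y_i$ for $|i|<j$. We write $\sF_\theta$ for the space of $d_\theta$-Lipschitz functions, $|w|_\theta$ for the Lipschitz constant, and $\|w\|_\theta=\|w\|_\infty+|w|_\theta$. Birkhoff sums are denoted by $S_nw$.

Fix $\theta$, a real potential $u\in\sF_\theta$ of pressure zero, and its Gibbs measure $\mu$. Let $f\colon\Sigma\to\R^d$ be $d_\theta$-Lipschitz with $\mu(f)=0$. The map
\[
F\colon\Sigma\times\R^d\to\Sigma\times\R^d,\qquad F(x,t)=(\sigma x,t+f(x)),
\]
preserves $\nu=\mu\times\Leb$.

Two points are in the same stable (unstable) set if the distance between their forward (backward) iterates tends to zero. For $(x,t)$ and $(y,t')$ this means, respectively,
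\begin{equation}\label{eq:su}
\begin{aligned}
&x_i=y_i\text{ for all large } i, && t'-t=\textstyle\sum_{j\geq0}\big(f(\sigma^jx)-f(\sigma^jy)\big);\\
&x_{-i}=y_{-i}\text{ for all large } i, && t'-t=\textstyle\sum_{j<0}\big(f(\sigma^jy)-f(\sigma^jx)\big).
\end{aligned}
\end{equation}
The map $F$ is \emph{accessible} if any two points are joined by finitely many steps of these two kinds.

Our only standing assumption is that the covariance matrix
\[
\Omega=\lim_{n\to\infty}\frac1n\int S_nf\otimes S_nf\diff\mu
\]
is positive definite. If it is not, then $\xi\cdot f=\phi\circ\sigma-\phi$ for some $\xi\neq0$ and some continuous $\phi$ \cite[Chapter 4]{PaPo}. The function $\xi\cdot t-\phi(x)$ is then invariant, which excludes both mixing and accessibility.

Fix $M\geq1$ such that any two symbols $a,b$ have a \emph{connecting word} $w$ of length $M$, meaning that $awb$ is allowed, and fix one such word for each pair. If $x,y\in\Sigma$ differ in finitely many coordinates, their \emph{homoclinic holonomy} is
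\[
\Delta(x,y)=\sum_{j\in\Z}\big(f(\sigma^jx)-f(\sigma^jy)\big).
\]
Let $\cH=\{(x,y)\in\Sigma^2: x_i=y_i\text{ for }|i|>M\}$ and $\cK=\Delta(\cH)\subset\R^d$. The set $\cK$ is compact and symmetric, and its definition does not involve $\mu$. We call it \emph{Diophantine} if there is $A>0$ such that
\[
\max_{t\in\cK}|e^{i\xi\cdot t}-1|\geq|\xi|^{-A}\qquad\text{for all sufficiently large }\xi\in\R^d.
\]
The averaged version of this quantity, and its exponent $\alpha\in[0,\infty]$, are defined by
\[
\delta_\xi(x)=\max_{y:\,(x,y)\in\cH}|e^{i\xi\cdot\Delta(x,y)}-1|,\qquad
D(\xi)=\int\delta_\xi^2\diff\mu,\qquad
\alpha=\limsup_{|\xi|\to\infty}\frac{-\log D(\xi)}{\log|\xi|}.
\]
Finally, we measure the cancellation among periodic orbits at frequency $\xi$ by
\[
\rho(\xi)=\limsup_{n\to\infty}|Z_n(\xi)|^{1/n}\in[0,1],\qquad Z_n(\xi)=\sum_{\sigma^nx=x}e^{S_nu(x)+i\xi\cdot S_nf(x)}.
\]

\subsection{The observables}

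Let $k\geq1$ be an integer, let $q>0$ be real, and let $0<\beta<1$. For $w\colon\R^d\to\C$ put
\[
\|w\|_{(k)}=\int(1+|t|)^{2k}|w(t)|\diff t,\qquad \|w\|_{W^{q,2}}^2=\int(1+|\xi|)^{2q}|\widehat w(\xi)|^2\diff\xi,
\]
where $\widehat w(\xi)=\int w(t)e^{-i\xi\cdot t}\diff t$. For $s\colon\Sigma\times\R^d\to\C$ write $s_x=s(x,\cdot)$ and
\[
\|s\|_{\beta,k,q}=\sup_x\|s_x\|_{(k)}+\sup_{x\neq y}\frac{\|s_x-s_y\|_{(k)}}{d_\beta(x,y)}
+\Bigg(\sum_{|\mathbf m|\leq d}\int\|t^{\mathbf m}s_x\|_{W^{q,2}}^2\diff\mu(x)\Bigg)^{1/2},
\]
where $\mathbf m$ is a multi-index. Thus $k$ governs the decay at infinity and $q$ counts derivatives along the fibers. For $q<1/2$, the indicator function of a cylinder times a box has finite norm.

The class $\sL$ of \cite{GHR2} consists of the maps $x\mapsto s_x$ from $\Sigma$ to the Schwartz space that are $d_\theta$-Lipschitz for every Schwartz norm. It is a Fr\'echet space for the norms $\|s\|_{[P]}$, $P\geq0$, defined as the supremum plus the Lipschitz constant of $x\mapsto s_x$ with respect to $\max_{|\mathbf m|\leq P}\|(1+|t|)^P\partial^{\mathbf m}w\|_\infty$. If $\beta\geq\theta$, then $\|\cdot\|_{\beta,k,q}$ is continuous on $\sL$.

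\subsection{Asymptotics of correlations}

In Section \ref{sec:A} we construct sesquilinear forms $c_0,c_1,\dots$, independent of $\beta,k,q$, such that $c_j$ is bounded for $\|\cdot\|_{\beta,k,q}$ when $j<k$, and
\[
c_0(r,s)=\frac{\nu(r)\,\overline{\nu(s)}}{(2\pi)^{d/2}\sqrt{\det\Omega}}.
\]
The remainder of order $k$ and its norm are
\[
E_n^k(r,s)=n^{d/2}\langle r\circ F^n,s\rangle-\sum_{j=0}^{k-1}\frac{c_j(r,s)}{n^j},\qquad
\cR_n=\sup_{\|r\|_{\beta,k,q},\,\|s\|_{\beta,k,q}\leq1}|E_n^k(r,s)|.
\]
The error in Krickeberg mixing is $E_n^1$.

We write $a\ll b$ if $a\leq Cb$, and $a\asymp b$ if $a\ll b\ll a$. Implied constants, as well as positive constants named $c$ or $C$, may depend on the system and on fixed parameters such as $\beta,k,q$. They do not depend on the time or on the frequency.

\begin{bigthm}\label{thm:A}
Let $k\geq1$, $q>0$ and $\theta^{\min\{q,1\}/2}\leq\beta<1$. For all sufficiently large $n$,
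\[
\cR_n\asymp n^{-k}+\sup_{|\xi|\geq1}|\xi|^{-2q}\rho(\xi)^n .
\]
In particular, for $0<b\leq k$, we have $\cR_n=O(n^{-b})$ if and only if $1-\rho(\xi)\gg|\xi|^{-2q/b}$ for $|\xi|\geq1$. The upper bound on $\cR_n$ holds for all $n\geq1$ and all $0<\beta<1$.
\end{bigthm}

The next result expresses the rate in terms of the holonomies.

\begin{bigthm}\label{thm:B}
For every $A\geq1$ and all $|\xi|\geq2$,
\[
D(\xi)\ll_A(1-\rho(\xi))\log|\xi|+|\xi|^{-A},\qquad
1-\rho(\xi)\ll_A D(\xi)(\log|\xi|)^4+|\xi|^{-A}.
\]
Consequently, if $\theta^{\min\{q,1\}/2}\leq\beta<1$, then
\[
\limsup_{n\to\infty}\frac{\log\cR_n}{\log n}=-\min\Big\{k,\frac{2q}{\alpha}\Big\},
\]
where $2q/0=\infty$ and $2q/\infty=0$.
\end{bigthm}

Thus $k\alpha/2$ is the critical number of derivatives for a remainder of size $n^{-k}$. For Schwartz observables only two behaviours remain.

\begin{bigthm}\label{thm:C}
The following are equivalent.
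\begin{enumerate}
\item The set $\cK$ is Diophantine.
\item The exponent $\alpha$ is finite.
\item For every $k\geq1$ there is $P$ such that $|E_n^k(r,s)|\ll\|r\|_{[P]}\|s\|_{[P]}\,n^{-k}$ for all $r,s\in\sL$ and $n\geq1$.
\item For all $r,s\in\sL$ there is $\eps>0$ such that $E_n^1(r,s)=O(n^{-\eps})$.
\end{enumerate}
These conditions hold if $F$ is accessible. For every $k$ there is $s\in\sL$ such that $n^kE_n^k(s,s)$ has a positive limit, so the rate in \textup{(3)} is optimal.
\end{bigthm}

Accessibility is not necessary. On the full shift on three symbols, let $f$ depend only on $x_0$ and take the values $0,1,\sqrt2$, up to an additive constant. Then $\cK$ contains $1$ and $\sqrt2$, so it is Diophantine, while only countably many points of a fiber can be reached from a given point.

We also get a rate for sets, as in the original definition of Krickeberg mixing.

\begin{corollary}\label{cor:sets}
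Let $d=1$ and $\alpha<\infty$; for instance, let $F$ be accessible. Fix finite unions $A_1,A_2$ of products of a cylinder and a bounded interval. For every $a>\alpha$,
\[
\sqrt{2\pi\Omega n}\;\nu(F^{-n}A_1\cap A_2)=\nu(A_1)\nu(A_2)+O\big(n^{-1}+n^{-2/a}\big).
\]
\end{corollary}

In Section \ref{sec:ex} we show that every $\alpha\in(0,\infty)$ occurs for an accessible system, and that the logarithm in the first inequality of Theorem \ref{thm:B} is needed. We do not claim that the fourth power in the second inequality is optimal.

\medskip
\noindent\textbf{Remark.}
The main theorem of \cite{GHR2} is statement (3) for accessible $F$ and $d=k=1$, with an extra factor $(\log n)^{10}$; the constant $\omega$ of that paper is $\Omega/2$. Fernando and P\`ene \cite{FePe} proved expansions of all orders for observables of product form, also for invertible systems, assuming a Dolgopyat-type bound at high frequencies. These are upper bounds under sufficient conditions. The new points here are the two-sided estimate valid for all $f$, the exact regularity threshold and its expression through $D$, and the necessity of the Diophantine condition.

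For independent random variables, Breuillard \cite{Bre} characterized the existence of the full local expansion by a Diophantine condition, and Theorem \ref{thm:C} is a dynamical counterpart of his result. Related characterizations of rapid mixing, for suspension flows and compact group extensions, are due to Dolgopyat \cite{Dol1,Dol2}. From these papers we borrow the frequency-dependent norms, the use of approximate eigenfunctions, and the idea of a Diophantine condition on holonomies. The quantity $D$ is analogous to the structure constants of Dolgopyat and Sarig \cite{DoSa}. Peaks of the characteristic function were used by Dolgopyat and Fernando \cite{DoFe} to describe the error in Edgeworth expansions for independent atomic variables.

\section{Two technical results}\label{sec:tech}

The first lemma is a version of Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $\psi$ be a smooth complex function on $\{\xi\in\R^d:|\xi|\leq\kappa\}$ with $\psi(\xi)=-\frac12\xi\cdot\Omega\xi+O(|\xi|^3)$ and $\re\psi(\xi)\leq-c|\xi|^2$. There are linear functionals $B_j$ on polynomials, with $B_j(Q)$ depending only on the terms of degree at most $2j$ and $B_0(Q)=(2\pi)^{d/2}(\det\Omega)^{-1/2}Q(0)$, such that the following holds. If $Q$ has degree less than $2k$ and coefficients bounded by $1$, and $\varphi$ is measurable with $|\varphi(\xi)-Q(\xi)|\leq|\xi|^{2k}$, then
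\[
n^{d/2}\int_{|\xi|\leq\kappa}e^{n\psi(\xi)}\varphi(\xi)\diff\xi=\sum_{j<k}B_j(Q)n^{-j}+O(n^{-k}).
\]
\end{lemma}

\begin{proof}
The contribution of $\varphi-Q$ is $O(n^{-k})$, so it suffices to treat $\varphi=\xi^{\mathbf m}$. Up to an exponentially small error we may insert a smooth cutoff $\chi_0$, supported in $|\xi|<\kappa$ and equal to $1$ near $0$. The left-hand side then equals $J(n^{-1/2})$, where
\[
J(\eps)=\int_{\R^d}\chi_0(\eps\eta)\,(\eps\eta)^{\mathbf m}\exp\Big(\int_0^1(1-y)\,\psi''(y\eps\eta)(\eta,\eta)\diff y\Big)\diff\eta .
\]
Indeed, the exponent is $\eps^{-2}\psi(\eps\eta)$ for $\eps\ne0$. For $|\eps|\leq1$, every $\eps$-derivative of the integrand is bounded by a polynomial in $|\eta|$ times $e^{-c|\eta|^2}$, so $J$ is smooth. It vanishes to order at least $|\mathbf m|$ at $0$, and the substitution $\eta\mapsto-\eta$ shows that it is even. Take $B_j(\xi^{\mathbf m})=J^{(2j)}(0)/(2j)!$.
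\end{proof}

The second lemma is standard perturbation theory. What matters is that its constants are absolute.

\begin{lemma}\label{lem:rank}
Let $R$ be an operator of rank one on a complex Banach space, with $\|R\|\leq1$ and $\|R^2\|>1/2$. If $\|U-R\|<1/144$, then $U$ has a simple eigenvalue of modulus at least $3/8$, whose spectral projection $\cP$ depends holomorphically on $U$ and satisfies
\[
\|\cP\|\leq18,\qquad\|U^j(1-\cP)\|\leq18\cdot8^{-j}\quad(j\geq0).
\]
\end{lemma}

\begin{proof}
We have $R^2=tR$ with $|t|>1/2$, and $(z-R)^{-1}=z^{-1}+z^{-1}(z-t)^{-1}R$. Outside the two disjoint open discs of radius $1/8$ around $0$ and $t$, this resolvent has norm at most $72$. By the Neumann series, $\|(z-U)^{-1}\|\leq144$ there. The Riesz projection $\cP$ of $U$ for the disc around $t$ is holomorphic in $U$, so it has rank one, as it does for $U=R$. The bounds follow by integrating $(z-U)^{-1}$ over $|z-t|=1/8$ and $z^j(z-U)^{-1}$ over $|z|=1/8$.
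\end{proof}

\section{Twisted transfer operators}\label{sec:transfer}

\subsection{Known results}

Put $\vt=\sqrt\theta$. Let $X$ be the one-sided shift and $\sF_\vt^+$ the space of $d_\vt$-Lipschitz functions on $X$. We regard these as functions on $\Sigma$ of the coordinates $x_i$, $i\geq0$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are those of $L^1(\mu)$ and $L^2(\mu)$. By Sinai's lemma \cite[Proposition 1.2]{PaPo},
\[
f=g+h-h\circ\sigma,
\]
where the components of $g$ are in $\sF_\vt^+$ and those of $h$ are in $\sF_\vt$. Likewise, $u$ is cohomologous to a normalized potential $u^+\in\sF^+_\vt$. Replacing $(u,f)$ with $(u^+,g)$ changes none of $Z_n$, $\Delta$ and $\Omega$. For $z\in\C^d$ let
\[
\cL_zw(x)=\sum_{\sigma y=x}e^{u^+(y)+iz\cdot g(y)}w(y),\qquad\cL=\cL_0 .
\]
Then $\cL1=1$ and $\int w'\,\cL_z^nw\diff\mu=\int(w'\circ\sigma^n)\,w\,e^{iz\cdot S_ng}\diff\mu$. The letters $\xi,\eta,\zeta$ always denote real frequencies. We use three classical facts.

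The first is the Basic Inequality \cite[Proposition 2.1]{PaPo}, with its usual dependence on the frequency \cite{Dol1}:
\begin{equation}\label{eq:LY}
|\cL_\xi^nw|\leq\cL^n|w|,\qquad|\cL_\xi^nw|_\vt\leq C_0(1+|\xi|)\|w\|_\infty+\vt^n|w|_\vt .
\end{equation}

The second is the perturbation theory at zero \cite[Chapters 2 and 4]{PaPo}. There are $\kappa,\tau\in(0,1)$ such that, for complex $|z|\leq2\kappa$,
\begin{equation}\label{eq:zero}
\|\cL_z^n-\lambda_z^n\cP_z\|_\vt\ll\tau^n,\qquad\lambda_z=e^{\psi(z)},\qquad\psi(z)=-\tfrac12z\cdot\Omega z+O(|z|^3).
\end{equation}
Here $\psi$ and the rank one projections $\cP_z$ are holomorphic, and $\cP_0w=\mu(w)$. We take $\kappa$ so small that $|\lambda_z|>\tau$, and $\re\psi(\xi)\leq-c|\xi|^2$ for $|\xi|\leq2\kappa$.

The third is due to Pollicott \cite{Pol} and Haydn \cite{Hay}; see also \cite[Chapter 10]{PaPo}.

\begin{theorem}\label{thm:zeta}
The spectrum of $\cL_\xi$ on $\sF_\vt^+$ outside the closed disc of radius $\vt$ consists of isolated eigenvalues of finite multiplicity. The function $\exp\sum_{n\geq1}Z_n(\xi)z^n/n$ extends to a meromorphic function without zeros on $|z|<\vt^{-1/2}$, whose poles there are the reciprocals of the eigenvalues.
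\end{theorem}

In particular, if either $\rho(\xi)$ or the spectral radius of $\cL_\xi$ exceeds $\sqrt\vt$, then both are equal to the largest modulus of an eigenvalue.

\subsection{A spectral decomposition that is uniform in the frequency}

Let $H_0$ be a sufficiently large constant, depending only on the system. In this subsection $H\geq H_0(1+|\xi|)$, and all constants are independent of $\xi$ and $H$. Define
\[
\|w\|_H=\max\{\|w\|_\infty,\,|w|_\vt/H\}.
\]
By \eqref{eq:zero}, we can choose $N=N(H)=\lceil C\log H\rceil$ so that $\vt^N\leq1/H$ and
\begin{equation}\label{eq:mix}
\|\cL^Nw-\mu(w)\|_\infty\leq H^{-1}\|w\|_H .
\end{equation}
From \eqref{eq:LY} we obtain
\begin{equation}\label{eq:LYH}
\|\cL_\xi^nw\|_H\leq\max\big\{\|w\|_\infty,\ \tfrac12\|w\|_\infty+\vt^n\|w\|_H\big\}.
\end{equation}
Hence $\|\cL_\xi^n\|_H\leq2$ for all $n$, and $\|\cL_\xi^N\|_H\leq1$. Applying \eqref{eq:mix} to $|w|$, and then \eqref{eq:LYH} to $\cL_\xi^Nw$, gives
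\begin{equation}\label{eq:smooth}
\|\cL_\xi^Nw\|_\infty\leq\|w\|_1+H^{-1}\|w\|_H,\qquad\|\cL_\xi^{2N}w\|_H\leq\|w\|_1+2H^{-1}\|w\|_H .
\end{equation}
We also note that, if $\|w\|_\infty\leq1$, then
\begin{equation}\label{eq:square}
\big\|e^{i\xi\cdot S_ng}-\overline w\cdot(\cL_\xi^nw)\circ\sigma^n\big\|_2^2\leq1-\|\cL_\xi^nw\|_2^2 .
\end{equation}
Indeed, on expanding the square, the cross term is $-2\|\cL_\xi^nw\|_2^2$ and the last term is at most $\|\cL_\xi^nw\|_2^2$.

\begin{proposition}\label{prop:dich}
For every $\xi$ and $H\geq H_0(1+|\xi|)$, at least one of the following holds.
\begin{enumerate}
\item[(i)] $\|\cL_\xi^n\|_H\ll e^{-cn/\log H}$ for all $n\geq0$.
\item[(ii)] For complex $|z|\leq c/\log H$, the operator $\cL_{\xi+z}$ has a unique eigenvalue $\lambda_{\xi+z}$ of maximal modulus. It is simple, it is holomorphic in $z$ together with its projection $\cP_{\xi+z}$, and
\[
\|\cP_{\xi+z}\|_H\ll1,\qquad\|\cL_{\xi+z}^n-\lambda_{\xi+z}^n\cP_{\xi+z}\|_H\ll e^{-cn/\log H}\quad(n\geq0).
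\]
For real $z$ we have $|\lambda_{\xi+z}|=\rho(\xi+z)$.
\end{enumerate}
In both cases,
\begin{equation}\label{eq:norm}
\|\cL_\xi^n\|_H\ll\rho(\xi)^n+e^{-cn/\log H}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eps=10^{-6}$, $T=\cL_\xi^N$ and $U=T^3$. We may assume $H_0\geq6/\eps$. If $\|U^2\|_H\leq1-\eps$, then (i) holds. Suppose that $\|U^2\|_H>1-\eps$. As $\|U\|_H\leq1$, there is $w$ with $\|w\|_H=1$ and $\|Uw\|_H>1-\eps$. By \eqref{eq:smooth} we have $\|Tw\|_1\geq1-2\eps$, and so \eqref{eq:square} gives
\[
\|e^{i\xi\cdot S_Ng}-\overline w\cdot(Tw)\circ\sigma^N\|_1\leq2\sqrt\eps .
\]
Let $\|\phi\|_H\leq1$. Multiplying by $\phi$ and applying $\cL^N$, we find $\|T\phi-Tw\cdot\cL^N(\overline w\phi)\|_1\leq2\sqrt\eps$. Since $\|\overline w\phi\|_H\leq2$, it follows from \eqref{eq:mix} that
\[
\|T\phi-\mu(\overline w\phi)\,Tw\|_1\leq2\sqrt\eps+2/H .
\]
The function on the left has $\|\cdot\|_H$-norm at most $2$. We apply $T^2$ to it and use \eqref{eq:smooth}. This shows that the rank one operator $R\phi=\mu(\overline w\phi)\,Uw$ satisfies
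\[
\|U-R\|_H\leq2\sqrt\eps+6/H<1/300 .
\]
Moreover $\|R\|_H\leq1$ and $\|R^2\|_H\geq\|U^2\|_H-2/300>1/2$.

For $|z|\leq1$ we have $\|\cL_{\xi+z}-\cL_\xi\|_H\leq C|z|$, because $\cL_{\xi+z}\phi=\cL_\xi(e^{iz\cdot g}\phi)$. All powers of $\cL_\xi$ have norm at most $2$, so expanding the product gives
\[
\|\cL_{\xi+z}^j-\cL_\xi^j\|_H\leq2\big((1+2C|z|)^j-1\big)\leq1/300\qquad(j\leq3N,\ |z|\leq c/\log H)
\]
if $c$ is small. Therefore Lemma \ref{lem:rank} applies to $\cL_{\xi+z}^{3N}$, and provides a projection $\cP_{\xi+z}$. This projection commutes with $\cL_{\xi+z}$, which acts on its range as a scalar $\lambda_{\xi+z}$. We have $|\lambda_{\xi+z}|^{3N}\geq3/8$ and $\|\cL_{\xi+z}^n(1-\cP_{\xi+z})\|_H\ll8^{-n/(3N)}$. Thus $|\lambda_{\xi+z}|$ is the spectral radius. It exceeds $\sqrt\vt$ when $H_0$ is large, so for real $z$ it equals $\rho(\xi+z)$ by Theorem \ref{thm:zeta}.
\end{proof}

\begin{lemma}\label{lem:eigen}
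Suppose that $\cL_\xi v=\lambda v$, with $v\in\sF_\vt^+$, $\|v\|_\infty=1$ and $|\lambda|=\rho(\xi)>\sqrt\vt$. Then $|v|_\vt\ll1+|\xi|$, $\|v\|_H=1$, and for all $j\geq0$,
\[
\|e^{i\xi\cdot S_jg}-\lambda^j\,\overline v\cdot v\circ\sigma^j\|_2^2\leq2(j+N)(1-\rho(\xi))+2/H .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:LY}, $(\sqrt\vt-\vt)|v|_\vt\leq C_0(1+|\xi|)$. This gives the first two claims, $H_0$ being large. By \eqref{eq:smooth}, $\|v\|_2\geq\|v\|_1\geq|\lambda|^N-1/H$. Hence $\|\cL_\xi^jv\|_2\geq1-(j+N)(1-|\lambda|)-1/H$, and we conclude by \eqref{eq:square}.
\end{proof}

\begin{lemma}\label{lem:compact}
Either $\rho(\xi)=1$ for arbitrarily large $\xi$, or $\rho$ is bounded away from $1$ on every compact subset of $\R^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $\rho(\xi)=1$ for some $\xi\neq0$. Letting $H\to\infty$ in Lemma \ref{lem:eigen}, with $j=0$ and $j=1$, gives $|v|=1$ and $e^{i\xi\cdot g}v=\lambda\,v\circ\sigma$. Then $\cL_{m\xi}v^m=\lambda^mv^m$, so $\rho(m\xi)=1$ for all $m\geq1$. If there is no such $\xi$, use Theorem \ref{thm:zeta} and the upper semicontinuity of the spectral radius.
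\end{proof}

\section{Reduction from two-sided to one-sided observables}\label{sec:two}

Increasing $\beta$ decreases $\|\cdot\|_{\beta,k,q}$, so from now on we assume $\beta\geq\vt$. Write $\widehat s_\xi(x)=\widehat{s_x}(\xi)$; then $\|\widehat s_\xi\|_\beta\leq\|s\|_{\beta,k,q}$. Plancherel's theorem on each fiber gives
\begin{equation}\label{eq:planch}
\langle r\circ F^n,s\rangle=\frac1{(2\pi)^d}\int_{\R^d}I_n\big(\xi;\widehat r_\xi,\overline{\widehat s_\xi}\big)\diff\xi,\qquad
I_n(z;a,b)=\int(a\circ\sigma^n)\,b\,e^{iz\cdot S_nf}\diff\mu .
\end{equation}
Let $I_n^+$ be defined like $I_n$, with $g$ in place of $f$. Then
\begin{equation}\label{eq:cohom}
I_n(z;a,b)=I_n^+(z;ae^{-iz\cdot h},be^{iz\cdot h}).
\end{equation}

Choose a point in each cylinder determined by the coordinates $|i|<m$, and let $\pi_m$ send the whole cylinder to this point. The map $\pi_m$ does not increase distances, and $\|a-a\circ\pi_m\|_\infty\leq\beta^m|a|_\beta$. The function $a^\sharp=a\circ\pi_m\circ\sigma^m$ belongs to $\sF_\vt^+$, with $|a^\sharp|_\vt\leq2\vt^{-2m}\|a\|_\infty$. For $n\geq m$,
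\begin{equation}\label{eq:reduce}
I_n^+(z;a\circ\pi_m,b\circ\pi_m)=\int a^\sharp e^{iz\cdot S_mg}\;\cL_z^{n-m}\cL^mb^\sharp\diff\mu .
\end{equation}
To see this, compose the integrand on the left with $\sigma^m$. The integral becomes $\int(a^\sharp\circ\sigma^{n-m})\,e^{iz\cdot S_ng}\,\cL^mb^\sharp\diff\mu$, and $S_ng=S_{n-m}g+S_mg\circ\sigma^{n-m}$.

We start with the low frequencies.

\begin{proposition}\label{prop:low}
After decreasing $\kappa$, there is a holomorphic family $(\Pi_z)_{|z|<2\kappa}$ of bounded bilinear forms on $\sF_\beta$ such that $\Pi_0(a,b)=\mu(a)\mu(b)$ and
\[
|I_n(\xi;a,b)-\lambda_\xi^n\,\Pi_\xi(a,b)|\ll e^{-cn}\|a\|_\beta\|b\|_\beta\qquad(|\xi|\leq\kappa).
\]
\end{proposition}

\begin{proof}
Multiplication by $e^{\pm iz\cdot h}$ is a holomorphic family of operators on $\sF_\beta$, so by \eqref{eq:cohom} it suffices to treat $I_n^+$. Choose $0<\eps<1/2$ with $\vt^{-2\eps}\tau^{1/2}<1$, and let $m=\lfloor\eps n\rfloor$. We apply \eqref{eq:reduce} at the times $n$ and $n+1$, with the same $m$. Since $\|\cL_z^{j+1}-\lambda_z\cL_z^j\|_\vt\ll\tau^j$ by \eqref{eq:zero}, we get
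\[
|I_{n+1}^+(z;a,b)-\lambda_zI_n^+(z;a,b)|\ll e^{C|z|n}\big(\beta^m+\vt^{-2m}\tau^{n-m}\big)\|a\|_\beta\|b\|_\beta .
\]
The bracket decays exponentially in $n$, at a rate that is unaffected by decreasing $\kappa$. So for small $\kappa$ the holomorphic families $\lambda_z^{-n}I_n^+(z;\cdot,\cdot)$ converge in norm, exponentially fast and uniformly on $|z|\leq2\kappa$. The limit has the required properties, because $|\lambda_\xi|\leq1$ and $\mu$ is mixing.
\end{proof}

The value of $\kappa$ is now fixed. The next bound covers all frequencies of polynomial size. Its main term contains no logarithm and no power of $|\xi|$.

\begin{proposition}\label{prop:high}
Fix $K\geq1$. For large $n$, all $|\xi|\leq n^K$ and all $a,b\in\sF_\beta$,
\[
|I_n(\xi;a,b)|\ll\rho(\xi)^n\|a\|_1\|b\|_1+n^{-K}\|a\|_\beta\|b\|_\beta .
\]
\end{proposition}

\begin{proof}
Normalize $\|a\|_\beta=\|b\|_\beta=1$. By \eqref{eq:cohom}, it suffices to bound $I_n^+(\xi;a,b)$ by $C\rho(\xi)^n\|a\|_1\|b\|_1+Cn^{-K}$ when $\|a\|_\infty,\|b\|_\infty\leq1$ and $|a|_\beta,|b|_\beta\ll n^K$.

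Take $H=n^{K+1}$, and $m\ll\log n$ with $\beta^m\leq n^{-2K}$. Composing $a$ and $b$ with $\pi_m$ changes them by $O(n^{-K})$. The function $w=\cL_\xi^{2m}\cL^mb^\sharp$ satisfies $\|w\|_H\ll1$ by \eqref{eq:LYH}, and $\|w\|_1\leq\|b\|_1+O(n^{-K})$. By \eqref{eq:smooth}, $\|\cL_\xi^{2N}w\|_H\ll\|b\|_1+n^{-K}$. Let $n'=n-3m-2N$. Then \eqref{eq:reduce} and \eqref{eq:norm} give
\[
|I_n^+(\xi;a,b)|\ll\rho(\xi)^{n'}\|a\|_1\|b\|_1+n^{-K}.
\]
Finally, put $y=\max\{\rho(\xi)^n,n^{-K}\}$. Since $n-n'\ll\log n$, we have $\rho(\xi)^{n'}\leq y^{n'/n}\leq y\,n^{K(n-n')/n}\ll y$.
\end{proof}

\section{Resonant frequencies}\label{sec:res}

In this section $K\geq1$ is fixed, $n$ is large in terms of $K$, and
\[
H=n^{K+1},\qquad\ell=\log n .
\]
All estimates, including the terms $o(1)$, are uniform in the frequencies involved.

\begin{definition}
A frequency $\xi$ is \emph{resonant} if $|\xi|\leq n^K$ and $\rho(\xi)^n\geq n^{-K}$. A \emph{peak} is a resonant frequency at which $\rho$ has a local maximum. The set of non-zero peaks is denoted by $\cZ_n$.
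\end{definition}

The origin is a peak. If $\xi$ is resonant, then $1-\rho(\xi)\leq K\ell/n$. By Theorem \ref{thm:zeta} this is incompatible with case (i) of Proposition \ref{prop:dich}, so case (ii) holds. Let $v=v_\xi$ be an eigenfunction for $\lambda_\xi$ with $\|v\|_\infty=1$. By Lemma \ref{lem:eigen},
\begin{equation}\label{eq:approx}
\|e^{i\xi\cdot S_jg}-\lambda_\xi^j\,\overline v\cdot v\circ\sigma^j\|_2^2\ll(j+\ell)\ell/n,\qquad\big\|1-|v|^2\big\|_2^2\ll\ell^2/n .
\end{equation}

\subsection{The leading eigenvalue near a resonant frequency}

\begin{lemma}\label{lem:copy}
Let $\xi$ be resonant. For complex $|z|\leq\ell^{-5}$,
\[
\lambda_{\xi+z}=\lambda_\xi\,e^{\psi(z)+G(z)},
\]
where $G$ is holomorphic, $G(0)=0$, $|G'|+|G''|\leq n^{-1/3}$, and $|\im G'(0)|\ll\ell\,n^{-2/3}$.
\end{lemma}

\begin{proof}
Let $|z|\leq\ell^{-4}$ and $J=\lceil\ell^3\rceil$. Define
\begin{equation}\label{eq:Theta}
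\Theta_j(z)=\int\overline v\;\cL_{\xi+z}^jv\diff\mu=\int(\overline v\circ\sigma^j)\,v\,e^{i\xi\cdot S_jg}e^{iz\cdot S_jg}\diff\mu .
\end{equation}
For $j\in\{J,J+1\}$ we have $e^{iz\cdot S_jg}=1+o(1)$ uniformly, and \eqref{eq:approx} gives
\[
\Theta_j(z)=\lambda_\xi^j\int e^{iz\cdot S_jg}\diff\mu+O(n^{-2/5}).
\]
In particular $|\Theta_J(z)|\geq1/2$. The last integral is $\mu(\cL_z^j1)$, so \eqref{eq:zero} implies
\[
\Theta_{J+1}(z)=\lambda_\xi\lambda_z\Theta_J(z)+O(n^{-2/5}).
\]
On the other hand, Proposition \ref{prop:dich}(ii) gives $\Theta_{J+1}(z)=\lambda_{\xi+z}\Theta_J(z)+O(e^{-c\ell^2})$. Hence $\lambda_{\xi+z}=\lambda_\xi\lambda_z+O(n^{-2/5})$. The principal logarithm $G(z)=\log(\lambda_{\xi+z}/(\lambda_\xi\lambda_z))$ is therefore $O(n^{-2/5})$ on $|z|\leq\ell^{-4}$, and Cauchy's estimates give the bounds on $G'$ and $G''$.

For the last claim, let $y\in\R^d$ with $|y|=n^{-1/3}$. The operator $\cL_{iy}$ is positive, and $|\cL_{\xi+iy}^j\phi|\leq\|\phi\|_\infty\cL_{iy}^j1$. Taking for $\phi$ a leading eigenfunction and letting $j\to\infty$, we get $|\lambda_{\xi+iy}|\leq|\lambda_{iy}|$. Thus
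\[
-y\cdot\im G'(0)+O(n^{-1})=\re G(iy)\leq-\log\rho(\xi)\leq K\ell/n .
\]
The direction of $y$ is arbitrary, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:sep}
If $\xi$ and $\xi'$ are resonant and $|\xi-\xi'|\leq\kappa$, then $|\xi-\xi'|\ll n^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\eta=\xi'-\xi$, $w=v_{\xi'}\overline{v_\xi}$ and $j=\lfloor\sqrt n\rfloor$. By \eqref{eq:approx} for both frequencies, we have, with errors in $L^2(\mu)$,
\[
e^{i\eta\cdot S_jg}=(\lambda_{\xi'}\overline{\lambda_\xi})^j\,\overline w\cdot w\circ\sigma^j+o(1),\qquad|w|^2=1+o(1).
\]
Hence $|\int\overline w\,\cL_\eta^jw\diff\mu|=1-o(1)$. Since $|w|_\vt\leq2H$, inequality \eqref{eq:LY} gives $\|\cL_\eta^Nw\|_\vt\ll1$. By \eqref{eq:zero}, $\|\cL_\eta^jw\|_\infty\ll e^{-c(j-N)|\eta|^2}$. Therefore $j|\eta|^2\ll1$.
\end{proof}

\begin{lemma}\label{lem:peaks}
Distinct peaks are more than $\kappa$ apart. If $\xi$ is resonant and $\kappa\leq|\xi|\leq n^K-1$, then there is $\zeta\in\cZ_n$ with
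\[
|\xi-\zeta|\ll n^{-1/3}\qquad\text{and}\qquad\rho(\xi)\leq\rho(\zeta)\,e^{-c|\xi-\zeta|^2}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be resonant. By Lemma \ref{lem:copy}, on the real ball $|\eta|\leq\ell^{-5}$ the function $\eta\mapsto\log\rho(\xi+\eta)$ is smooth with Hessian at most $-\Omega/2$, and its gradient at $0$ has length at most $n^{-1/3}$. It has at most one critical point, which together with Lemma \ref{lem:sep} proves the first claim. Its maximum over the ball is attained at a point $\eta_0$ with $0\leq n^{-1/3}|\eta_0|-c|\eta_0|^2$. So $|\eta_0|\ll n^{-1/3}$, this point is interior, and $\zeta=\xi+\eta_0$ has the properties in the second claim.
\end{proof}

\subsection{The contribution of one peak}

Fix a Schwartz function $\chi$ such that $\widehat\chi(0)=1$ and $\widehat\chi$ is supported in $|\eta|\leq\kappa/2$. For $\zeta\in\cZ_n$ define
\[
s^\zeta(x,t)=\overline{v_\zeta(x)}\;e^{i\zeta\cdot(t+h(x))}\chi(t+h(x)).
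\]
Its Fourier transform along the fibers is
\begin{equation}\label{eq:test}
\widehat{s^\zeta}_\xi=\overline{v_\zeta}\;e^{i\xi\cdot h}\,\widehat\chi(\xi-\zeta).
\end{equation}

\begin{proposition}\label{prop:one}
If $\zeta\in\cZ_n$ and $|\zeta|\leq n^K-1$, then
\[
n^{d/2}|\langle s^\zeta\circ F^n,s^\zeta\rangle|\geq c\,\rho(\zeta)^n-Cn^{d/2-K}.
\]
If $\beta\geq\vt^{\min\{q,1\}}$, then $\|s^\zeta\|_{\beta,k,q}\ll|\zeta|^q$.
\end{proposition}

\begin{proof}
Let $\Theta_n$ and $G$ be as in \eqref{eq:Theta} and Lemma \ref{lem:copy}, for the frequency $\zeta$. By \eqref{eq:planch}, \eqref{eq:cohom} and \eqref{eq:test},
\[
(2\pi)^d\langle s^\zeta\circ F^n,s^\zeta\rangle=\int_{|\eta|\leq\kappa/2}|\widehat\chi(\eta)|^2\,\Theta_n(\eta)\diff\eta .
\]
If $\ell^{-5}<|\eta|\leq\kappa/2$, then $\zeta+\eta$ is not resonant, by Lemma \ref{lem:sep}. So $|\Theta_n(\eta)|\ll n^{-K}$ by \eqref{eq:norm}. If $|\eta|\leq\ell^{-5}$, then
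\[
\Theta_n(\eta)=\lambda_\zeta^n\,e^{n\psi(\eta)+nG(\eta)}p(\eta)+O(n^{-K}),\qquad p(z)=\int\overline{v_\zeta}\;\cP_{\zeta+z}v_\zeta\diff\mu .
\]
The function $p$ is holomorphic and bounded on $|z|\leq c/\log H$, and $p(0)=\|v_\zeta\|_2^2=1+o(1)$. Hence $p(\eta)=1+o(1)$.

Because $\zeta$ is a peak, $\re G'(0)=0$ and $\re(\psi+G)(\eta)\leq-c|\eta|^2$. By Lemma \ref{lem:copy},
\[
|nG(y/\sqrt n)|\ll\ell\,n^{-1/6}|y|+n^{-1/3}|y|^2 .
\]
After the substitution $\eta=y/\sqrt n$, dominated convergence gives
\[
n^{d/2}\int_{|\eta|\leq\ell^{-5}}|\widehat\chi(\eta)|^2e^{n\psi(\eta)+nG(\eta)}p(\eta)\diff\eta=\int_{\R^d}e^{-y\cdot\Omega y/2}\diff y+o(1).
\]
This proves the first claim.

For the second, recall that $|\zeta|>\kappa$. Uniformly in $x$ we have $\|s^\zeta_x\|_{(k)}\ll1$ and $\|t^{\mathbf m}s^\zeta_x\|_{W^{q,2}}\ll|\zeta|^q$. Since $|v_\zeta|_\vt\ll|\zeta|$ and $h$ is $d_\vt$-Lipschitz,
\[
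\|s^\zeta_x-s^\zeta_y\|_{(k)}\ll\min\{1,|\zeta|\,d_\vt(x,y)\}\leq\big(|\zeta|\,d_\vt(x,y)\big)^{\min\{q,1\}}\ll|\zeta|^qd_\beta(x,y).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We abbreviate $\|\cdot\|=\|\cdot\|_{\beta,k,q}$ and $\omega_n=\sup_{|\xi|\geq1}|\xi|^{-2q}\rho(\xi)^n$, and we use Section \ref{sec:res} with
\[
K=(d+1)K_0+k+d,\qquad\text{where}\quad K_0=\frac{k+d}{2q}.
\]

Expanding $e^{-i\xi\cdot t}$ shows that $\xi\mapsto\widehat s_\xi\in\sF_\beta$ is a polynomial of degree less than $2k$, with coefficients $O(\|s\|)$, plus a remainder $O(\|s\|\,|\xi|^{2k})$. So on $|\xi|\leq\kappa$,
\[
\varphi(\xi):=\Pi_\xi\big(\widehat r_\xi,\overline{\widehat s_\xi}\big)=Q(\xi)+O\big(\|r\|\,\|s\|\,|\xi|^{2k}\big),
\]
where $Q$ has degree less than $2k$ and coefficients $O(\|r\|\,\|s\|)$. For $j<k$ we define
\[
c_j(r,s)=(2\pi)^{-d}B_j(Q).
\]
This depends only on the Taylor coefficients of order at most $2j$ of $\varphi$ at $0$. Since $\Pi_\xi=\lim_n\lambda_\xi^{-n}I_n(\xi;\cdot,\cdot)$, it does not depend on $\beta,k,q$. As $\varphi(0)=\nu(r)\overline{\nu(s)}$, the form $c_0$ is the one given in Section \ref{sec:main}.

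\begin{proposition}\label{prop:master}
Let $s^*(\zeta)=\sup_{|\xi-\zeta|\leq\kappa/2}\|\widehat s_\xi\|_2$. For large $n$ and all $r,s$ of finite norm,
\[
|E_n^k(r,s)|\ll n^{-k}\|r\|\,\|s\|+\sum_{\zeta\in\cZ_n}\rho(\zeta)^n\,r^*(\zeta)\,s^*(\zeta).
\]
\end{proposition}

\begin{proof}
Assume $\|r\|=\|s\|=1$. Multiply \eqref{eq:planch} by $n^{d/2}$ and split the integral into three regions.

By Proposition \ref{prop:low} and Lemma \ref{lem:laplace}, the region $|\xi|\leq\kappa$ gives $\sum_{j<k}c_j(r,s)n^{-j}+O(n^{-k})$.

For $|\xi|>n^{K_0}$ we bound the integrand by $\|\widehat r_\xi\|_2\|\widehat s_\xi\|_2$. By the Cauchy--Schwarz inequality this region gives $O(n^{d/2-2qK_0})=O(n^{-k})$.

For $\kappa<|\xi|\leq n^{K_0}$ we use Proposition \ref{prop:high}. Its second term, and its first term at non-resonant frequencies, give $O(n^{d/2+dK_0-K})=O(n^{-k})$. By Lemma \ref{lem:peaks}, its first term at resonant frequencies gives at most a constant times
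\[
\sum_{\zeta\in\cZ_n}\rho(\zeta)^nr^*(\zeta)s^*(\zeta)\;n^{d/2}\int_{\R^d}e^{-cn|\xi-\zeta|^2}\diff\xi\ll\sum_{\zeta\in\cZ_n}\rho(\zeta)^nr^*(\zeta)s^*(\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Upper bound.} For bounded $n$ there is nothing to prove, since $|\langle r\circ F^n,s\rangle|\leq\|r\|_{L^2(\nu)}\|s\|_{L^2(\nu)}$. Let $n$ be large. Sobolev's inequality on a ball of radius $\kappa/2$, applied for each $x$, gives
\[
s^*(\zeta)^2\ll\sum_{|\mathbf m|\leq d}\int_\Sigma\int_{|\xi-\zeta|\leq\kappa/2}|\partial_\xi^{\mathbf m}\widehat s_\xi(x)|^2\diff\xi\diff\mu(x).
\]
These balls are disjoint for distinct peaks, so $\sum_{\zeta\in\cZ_n}|\zeta|^{2q}s^*(\zeta)^2\ll\|s\|^2$. By Proposition \ref{prop:master} and the Cauchy--Schwarz inequality,
\[
\cR_n\ll n^{-k}+\max_{\zeta\in\cZ_n}|\zeta|^{-2q}\rho(\zeta)^n,
\]
where an empty maximum is zero. In the first case of Lemma \ref{lem:compact}, the maximum is at most $\kappa^{-2q}$ and $\omega_n\gg1$. In the second case, every $\zeta\in\cZ_n$ has $|\zeta|\geq1$ for large $n$. Either way the maximum is $O(\omega_n)$.

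\emph{Lower bound.} First let $s\in\sL$ be independent of $x$, with $\widehat s_\xi=\xi_1^k\,\widehat\chi(\xi)$. For $r=s$ we have $\varphi(\xi)=\xi_1^{2k}|\widehat\chi(\xi)|^2\Pi_\xi(1,1)$, so $c_j(s,s)=0$ for $j<k$. By Proposition \ref{prop:low} and dominated convergence,
\begin{equation}\label{eq:ck}
\lim_{n\to\infty}n^kE_n^k(s,s)=(2\pi)^{-d}\int y_1^{2k}e^{-y\cdot\Omega y/2}\diff y>0 .
\end{equation}
Thus $\cR_n\gg n^{-k}$ for large $n$.

Next suppose that $|\xi|\geq1$ and $|\xi|^{-2q}\rho(\xi)^n>n^{-k}$. Then $\xi$ is resonant and $|\xi|\leq n^{K_0}$. Lemma \ref{lem:peaks} provides $\zeta\in\cZ_n$ with $|\zeta|\leq2|\xi|$ and $\rho(\zeta)^n\geq\rho(\xi)^n>n^{-k}$. The transform \eqref{eq:test} vanishes near the origin, so $c_j(s^\zeta,s^\zeta)=0$ for all $j$. Since $n^{d/2-K}=o(n^{-k})$, Proposition \ref{prop:one} gives
\[
\cR_n\geq\frac{|E_n^k(s^\zeta,s^\zeta)|}{\|s^\zeta\|^2}\gg|\zeta|^{-2q}\rho(\zeta)^n\gg|\xi|^{-2q}\rho(\xi)^n .
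\]
Together, the two bounds show that $\cR_n\gg n^{-k}+\omega_n$.

\emph{Polynomial rates.} If $1-\rho(\xi)\geq c|\xi|^{-2q/b}$ for $|\xi|\geq1$, then $\omega_n\leq n^{-b}\sup_{y>0}y^be^{-cy}$. Conversely, let $\omega_n\ll n^{-b}$ and $|\xi|\geq1$. Then $\rho(\xi)<1$, and we may assume $\rho(\xi)\geq1/2$. For $n=\lfloor(1-\rho(\xi))^{-1}\rfloor$ we have $\rho(\xi)^n\geq1/4$, and so $|\xi|^{-2q}\ll(1-\rho(\xi))^b$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Changing a word by local moves}

For $x,y\in\Sigma$ and $m\geq0$, let $[x,y]_m$ be the sequence that reads $y$ on $[0,m]$, reads $x$ outside $[-M,m+M]$, and has the fixed connecting words in the two gaps. Put $[x,y]_{-1}=x$. The points $[x,y]_{j-1}$ and $[x,y]_j$ agree outside $[j-M,j+M]$. The function $\Delta$ is additive along chains of points, and $\Delta(\sigma x,\sigma y)=\Delta(x,y)$. Hence
\begin{equation}\label{eq:sum}
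\Delta(x,[x,y]_m)\text{ is a sum of $m+1$ elements of }\cK,
\end{equation}
and
\begin{equation}\label{eq:path}
|e^{i\xi\cdot\Delta(x,[x,y]_m)}-1|\leq\sum_{j=0}^m\delta_\xi\big(\sigma^j[x,y]_j\big).
\end{equation}

\begin{lemma}\label{lem:law}
The image of $\mu\times\mu$ under $(x,y)\mapsto[x,y]_m$ is at most $C\mu$, with $C$ independent of $m$. If $x\mapsto x'$ is measurable and $(x,x')\in\cH$ for all $x$, then the image of $\mu$ under this map is also at most $C\mu$.
\end{lemma}

\begin{proof}
By the Gibbs property \cite{Bow}, $\mu[ww']\asymp\mu[w]\mu[w']$ for every allowed word $ww'$. Summing over the words in between, the probability of reading $w$ and $w'$ at two given disjoint places is $O(\mu[w]\mu[w'])$. Consider a long cylinder $[w_1w_2w_3w_4w_5]$, where $w_3$ occupies $[0,m]$ and $w_2,w_4$ have length $M$. If $[x,y]_m$ lies in it, then $x$ reads $w_1$ and $w_5$, and $y$ reads $w_3$. The probability of this is $\ll\mu[w_1]\mu[w_3]\mu[w_5]\ll\mu[w_1w_2w_3w_4w_5]$. For the second claim, use cylinders $[w_1w_2w_3]$ with $w_2$ occupying $[-M,M]$: if $x'$ lies in such a cylinder, then $x$ reads $w_1$ and $w_3$.
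\end{proof}

\subsection{The two inequalities}

Both inequalities are trivial for bounded $|\xi|$, so let $|\xi|$ be large. We take $H=|\xi|^{A+1}$ and $N=N(H)$. Then $M<N\ll\log|\xi|$ and $|\xi|\vt^N\leq|\xi|^{-A}$. We compute $\Delta$ using $g$.

For the first inequality we may assume $\rho(\xi)>\sqrt\vt$, since $D\leq4$. Let $\lambda,v$ be as in Lemma \ref{lem:eigen}, and put
\[
\Phi(x)=e^{i\xi\cdot S_{2N}g(\sigma^{-N}x)},\qquad\Psi(x)=\lambda^{2N}\,\overline{v(\sigma^{-N}x)}\,v(\sigma^Nx).
\]
If $(x,x')\in\cH$, then $e^{i\xi\cdot\Delta(x,x')}=\Phi(x)\overline{\Phi(x')}+O(|\xi|^{-A})$ and $\Psi(x)=\Psi(x')+O(|\xi|^{-A})$. Choose $x'$ measurably so that it attains the maximum in $\delta_\xi(x)$. Then
\[
\delta_\xi(x)\leq|\Phi-\Psi|(x)+|\Phi-\Psi|(x')+O(|\xi|^{-A}).
\]
By Lemmas \ref{lem:law} and \ref{lem:eigen}, $D(\xi)\ll N(1-\rho(\xi))+|\xi|^{-A}$, as required.

For the second inequality, choose $m\ll(\log|\xi|)^2$ with $e^{-cm/\log H}\leq|\xi|^{-A}$, where $c$ is the constant of Proposition \ref{prop:dich}. By \eqref{eq:path}, Lemma \ref{lem:law} and Fubini's theorem, there is $y\in\Sigma$ such that
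\begin{equation}\label{eq:good}
\int|e^{i\xi\cdot\Delta(x,[x,y]_m)}-1|^2\diff\mu(x)\ll m^2D(\xi).
\end{equation}
Fix this $y$. Define functions $w,w'$ of modulus one on $X$ by
\[
w(\sigma^{-N}x)=e^{-i\xi\cdot S_Ng(\sigma^{-N}[x,y]_m)},\qquad
w'(\sigma^{m+M+1}x)=e^{-i\xi\cdot S_{m+M+1}g([x,y]_m)}.
\]
They are well defined, because the right-hand sides depend only on $(x_j)_{j\geq-N}$ and on $(x_j)_{j>m+M}$, respectively. The $j$-th symbol of $[x,y]_m$ depends only on symbols of $x$ of index at most $j+M$, and $|S_Ng|_\vt\ll\vt^{-N}$. Hence $|w|_\vt\ll|\xi|\vt^{-N}$, and $\|\cL_\xi^Nw\|_H\ll1$ by \eqref{eq:LYH}.

In the series for $\Delta(x,[x,y]_m)$, the terms of index $j>m+M$ vanish, and those of index $j<-N$ add up to $O(\vt^N)$. Therefore, with $n=N+m+M+1$,
\[
\int e^{i\xi\cdot\Delta(x,[x,y]_m)}\diff\mu(x)=\int w'\,\cL_\xi^nw\diff\mu+O(|\xi|^{-A}).
\]
Taking real parts and using \eqref{eq:good}, we get
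\[
\|\cL_\xi^nw\|_\infty\geq1-Cm^2D(\xi)-C|\xi|^{-A}.
\]
Now apply Proposition \ref{prop:dich} to $\cL_\xi^Nw$. In case (i), $\cL_\xi^nw=O(|\xi|^{-A})$. In case (ii), $\cL_\xi^nw=\lambda_\xi\cL_\xi^{n-1}w+O(|\xi|^{-A})$. In both cases $\|\cL_\xi^nw\|_\infty\leq\rho(\xi)+C|\xi|^{-A}$, and the second inequality follows.

\subsection{The exponent}

The two inequalities hold for every $A$. Together with Lemma \ref{lem:compact}, they show that
\begin{align}
&\text{if }a>\alpha,\text{ then }1-\rho(\xi)\gg|\xi|^{-a}\text{ for all }|\xi|\geq\kappa;\label{eq:above}\\
&\text{if }0<a<\alpha,\text{ then }1-\rho(\xi)\leq|\xi|^{-a}\text{ for arbitrarily large }\xi.\label{eq:below}
\end{align}
Let $0<b\leq k$. By Theorem \ref{thm:A}, the bound $\cR_n=O(n^{-b})$ holds if $b<2q/\alpha$ and fails if $b>2q/\alpha$. Since $n^{-k}\ll\cR_n\ll1$ for large $n$, this completes the proof of Theorem \ref{thm:B}.\qed

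\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\subsection{The equivalences}

Since $D(\xi)\leq\max_{t\in\cK}|e^{i\xi\cdot t}-1|^2$, (2) implies (1).

Assume (1). Let $\xi$ be large, and take $(x,y)\in\cH$ with $|e^{i\xi\cdot\Delta(x,y)}-1|\geq|\xi|^{-A}$. Let $m>M$, and let $x'$ agree with $x$ on $[-m,m]$. Let $y'$ read $y$ on $[-M,M]$ and $x'$ elsewhere. Then $(x',y')\in\cH$ and
\[
|\Delta(x',y')-\Delta(x,y)|\ll\sum_{j\in\Z}\min\{\theta^{|j|},\theta^{m-|j|}\}\ll\theta^{m/2}.
\]
For a suitable $m\ll\log|\xi|$, we thus have $\delta_\xi\geq\frac12|\xi|^{-A}$ on a cylinder of length $2m+1$. By the Gibbs property this cylinder has measure at least $|\xi|^{-C}$, which proves (2).

If (2) holds, then (3) follows from \eqref{eq:above} and Theorem \ref{thm:A}, with $\beta=\vt$ and any $q>\max\{1,k\alpha/2\}$. Clearly (3) implies (4).

Assume (4). The closed sets $\{(r,s):|E_n^1(r,s)|\leq j\,n^{-1/j}\text{ for all }n\}$, $j\geq1$, cover $\sL\times\sL$. By Baire's theorem one of them has an interior point. By sesquilinearity, there are then $P$ and $\eps>0$ such that
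\begin{equation}\label{eq:baire}
|E_n^1(r,s)|\ll n^{-\eps}\|r\|_{[P]}\|s\|_{[P]}\qquad\text{for all }r,s\in\sL,\ n\geq1 .
\end{equation}
Suppose that $\alpha=\infty$. Using \eqref{eq:below} with $a\to\infty$ and $n=\lfloor|\xi|^a\rfloor$, we find a sequence of times $n\to\infty$, and frequencies $\xi$ with $1\leq|\xi|\leq n^{o(1)}$ and $\rho(\xi)^n\geq1/4$. We apply Sections \ref{sec:res} and \ref{sec:A} with $k=q=1$ and $\beta=\vt$. Lemma \ref{lem:peaks} and Proposition \ref{prop:one} give $\zeta\in\cZ_n$ with $|\zeta|\leq n^{o(1)}$ and $|E_n^1(s^\zeta,s^\zeta)|\gg1$.

The observable $s^\zeta$ is only $d_\vt$-Lipschitz, so we replace it with $s(x,t)=s^\zeta(\pi_mx,t)$, where $m$ is minimal with $\vt^m|\zeta|\leq1/\log n$. Then $s\in\sL$ and
\[
\|s\|_{[P]}\ll\theta^{-m}|\zeta|^P\leq n^{o(1)},\qquad\|s\|_{\vt,1,1}\ll|\zeta| .
\]
By \eqref{eq:test}, $(s-s^\zeta)^*(\zeta)\ll1/\log n$. Moreover $s^*$ and $(s^\zeta)^*$ are bounded at $\zeta$ and vanish at the other peaks. Proposition \ref{prop:master} yields
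\[
|E_n^1(s,s)-E_n^1(s^\zeta,s^\zeta)|\ll n^{-1}|\zeta|^2+1/\log n=o(1).
\]
So $|E_n^1(s,s)|\gg1$ along our sequence, contradicting \eqref{eq:baire}. Hence (4) implies (2).

The last assertion of Theorem \ref{thm:C} is \eqref{eq:ck}. It remains to treat accessibility.

\subsection{Accessible systems}\label{sec:acc}

An \emph{$L$-loop} is a tuple $\mathbf x=(x^0,\dots,x^{2L-1})$ of points of $\Sigma$, indexed modulo $2L$, such that $x^{2l}$ and $x^{2l+1}$ agree on $[L,\infty)$, while $x^{2l+1}$ and $x^{2l+2}$ agree on $(-\infty,-L]$. By \eqref{eq:su}, following the loop along stable and unstable sets translates the fiber over $x^0$ by
\[
\Hol(\mathbf x)=\sum_{j\in\Z}\ \sum_{l=0}^{2L-1}(-1)^lf(\sigma^jx^l).
\]
The inner sum is $O_L(\theta^{|j|})$, so $\Hol$ is continuous on the compact set of $L$-loops.

\begin{lemma}
If $F$ is accessible, then $\max_{t\in\cK}|e^{i\xi\cdot t}-1|\gg1/\log|\xi|$ for large $\xi$.
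\end{lemma}

\begin{proof}
After inserting trivial steps, every path that returns to its initial fiber projects to an $L$-loop for some $L$. So every vector of $\R^d$ is the holonomy of a loop. By Baire's theorem there is $L$ such that the holonomies of $L$-loops contain a ball. For each large $\xi$ we can thus find an $L$-loop $\mathbf x$ with $e^{i\xi\cdot\Hol(\mathbf x)}=-1$.

Fix $o\in\Sigma$ and let $m\geq L$. Let $y^l$ read $x^l$ on $[-m,m]$ and $o$ outside $[-m-M,m+M]$, with the fixed connecting words in the gaps. Then $\mathbf y=(y^l)$ is again an $L$-loop, and
\[
|\Hol(\mathbf y)-\Hol(\mathbf x)|\ll_L\sum_{j\in\Z}\min\{\theta^{|j|},\theta^{m-|j|}\}\ll\theta^{m/2}.
\]
For a suitable $m\ll\log|\xi|$ we get $|e^{i\xi\cdot\Hol(\mathbf y)}-1|\geq1$. By \eqref{eq:sum} and shift invariance, $\Hol(\mathbf y)=\sum_l(-1)^l\Delta(y^l,o)$ is a sum of $2L(2m+1)$ elements of $\cK$. One of them, say $t$, satisfies $|e^{i\xi\cdot t}-1|\geq(2L(2m+1))^{-1}$.
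\end{proof}

This completes the proof of Theorem \ref{thm:C}.

\subsection{Proof of Corollary \ref{cor:sets}}

Let $r,s$ be the indicator functions of $A_1,A_2$. Their norms $\|\cdot\|_{\vt,1,1/4}$ are finite, and $r^*(\zeta),s^*(\zeta)\ll1/|\zeta|$ for $|\zeta|>\kappa$. By Proposition \ref{prop:master},
\[
|E_n^1(r,s)|\ll n^{-1}+\sum_{\zeta\in\cZ_n}|\zeta|^{-2}.
\]
It suffices to show that, for large $n$, distinct points of $\cZ_n\cup\{0\}$ are at least $n^{1/a}$ apart.

Fix $a'\in(\alpha,a)$. The function $\sqrt D$ is continuous, even and subadditive. A zero at $\xi\neq0$ would give zeros at all multiples of $\xi$, which is impossible as $\alpha<\infty$. So $D(\xi)\gg|\xi|^{-a'}$ for all $|\xi|\geq\kappa$. For $\zeta\in\cZ_n$, \eqref{eq:above} gives $|\zeta|^{-a'}\ll1-\rho(\zeta)\ll(\log n)/n$. Hence $D(\zeta)\ll(\log n)^2/n$ by Theorem \ref{thm:B}. For distinct $\zeta,\zeta'\in\cZ_n\cup\{0\}$ we conclude that
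\[
|\zeta-\zeta'|^{-a'}\ll D(\zeta-\zeta')\leq2D(\zeta)+2D(\zeta')\ll(\log n)^2/n,
\]
which gives the required separation.\qed

\section{Accessible systems with a prescribed exponent}\label{sec:ex}

Let $0<p<1$, and let $\Sigma=\{0,1,*\}^\Z$ carry the Bernoulli measure with weights $(p/2,p/2,1-p)$. We call $0$ and $1$ digits. If $x_0$ is a digit, put $f_0(x)=0$. If $x_0=*$, let $f_0(x)$ be the binary number $0.x_1x_2\ldots$, read up to the next $*$, if there is one. This function is $d_{1/2}$-Lipschitz. We take $\theta=1/2$ and $f=f_0-\mu(f_0)$.

\begin{proposition}
This system is accessible, and $\alpha=\log_2(1/p)$. For all $k\geq1$, $q>0$ and $\theta^{\min\{q,1\}/2}\leq\beta<1$,
\[
\cR_n\asymp n^{-\min\{k,\,2q/\alpha\}}\qquad\text{for all large }n .
\]
Along the frequencies $\xi=2\pi2^m$ we have $1-\rho(\xi)\asymp\xi^{-\alpha}$ and $D(\xi)\asymp\xi^{-\alpha}\log\xi$.
\end{proposition}

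\begin{proof}
Adding a constant to $f$ changes none of $\rho$, $\Delta$ and $\Hol$, so we compute with $f_0$.

Let $x^0$ be the zero sequence. Obtain $x^1$ by writing $*$ at position $0$, then $x^2$ by writing arbitrary digits $b_1,b_2,\dots$ at the positive positions, and then $x^3$ by restoring $0$ at position $0$. This is a $1$-loop with holonomy $0.b_1b_2\ldots$, an arbitrary number in $[0,1]$. Concatenating and reversing such loops connects any two points of the fiber over $x^0$. Any two points of $\Sigma$ are joined by a stable and an unstable step, so $F$ is accessible.

A periodic orbit either contains no $*$, or is a cyclic concatenation of blocks $*b_1\ldots b_j$. Hence, for small $z\in\C$,
\[
\sum_{n\geq1}Z_n(\xi)\frac{z^n}n=-\log(1-pz)-\log(1-Q_\xi(z)),
\]
where
\[
Q_\xi(z)=\sum_{j\geq0}(1-p)p^j\phi_j(\xi)z^{j+1},\qquad\phi_j(\xi)=\prod_{l=1}^j\frac{1+e^{i\xi2^{-l}}}2 .
\]
Put $a=\log_2(1/p)$. For $|\xi|>\pi$ choose $j\geq1$ with $\pi/2<|\xi|2^{-j}\leq\pi$. Then $|\phi_j(\xi)|\leq2^{-1/2}$ and $p^j\asymp|\xi|^{-a}$. For $1\leq R<1/p$ and $|z|\leq R$ we get $|Q_\xi(z)|\leq Q_0(R)-cp^j$. As $Q_0(1)=1$, this is less than $1$ when $R=1+c'p^j$ with $c'$ small. Therefore $1-\rho(\xi)\gg|\xi|^{-a}$, and by Lemma \ref{lem:compact} this holds for all $|\xi|\geq1$.

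If $\xi=2\pi2^m$, then $\phi_j(\xi)=1$ for $j\leq m$ and $\phi_j(\xi)=0$ for $j>m$. So $Q_\xi(1)=1-p^{m+1}$ and $Q_\xi(R)\geq R\,Q_\xi(1)$ for $R\geq1$. Thus $1-Q_\xi$ has a zero in $[1,(1-p^{m+1})^{-1}]$, and $\rho(\xi)\geq1-p^{m+1}$. By \eqref{eq:above} and \eqref{eq:below}, $\alpha=a$. The upper bound on $\cR_n$ follows from Theorem \ref{thm:A}. So does the lower bound, on choosing $m$ with $p^m\asymp1/n$.

Finally, let $\xi=2\pi2^m$ and $1\leq l\leq m$. Consider the set of $x$ that read $*b_1\ldots b_m1*$ from position $-l$ on, for some digits $b_1,\dots,b_m$. These $m$ sets are disjoint, and each has measure $\asymp p^m$. For such an $x$, writing $*$ at position $0$ gives a point $y$ in which this block is split into two blocks of at most $m$ digits. Hence $e^{i\xi\Delta(x,y)}=-1$, and $D(\xi)\gg mp^m$. The reverse inequality is given by Theorem \ref{thm:B}.
\end{proof}

In particular, no single $q$ gives the rate $1/n$ for all accessible systems, and the factor $\log|\xi|$ in the first inequality of Theorem \ref{thm:B} cannot be reduced.

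\end{document}
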